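# A short proof of the Rafi–Zorich volume asymptotics, with the value of the constant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rafi and Zorich found the asymptotics of Masur–Veech volumes of strata of quadratic differentials with one large zero and many simple poles, up to two undetermined constants in each genus $g\ge2$. We prove their theorem by counting square-tiled surfaces. The proof also evaluates the constants and shows that they are equal, as Rafi and Zorich conjectured.

## 1. Introduction

Volumes are normalized as in [AEZ1, G, RZ], with all singularities labelled. Put
$$v(m)=\pi^{m+\frac12}\,\frac{\Gamma(\frac m2+1)}{\Gamma(\frac m2+\frac32)},\qquad\text{so that}\qquad v(m)=\frac{\pi^2m}{m+1}\,v(m-2).$$
Fix $g\ge0$ and $d=(d_1,\dots,d_k)$ with $d_i\ge0$. Let $\mathcal Q=\mathcal Q_g(n,d,-1^p)$, where $p=n+\sum d_i-4g+4$.

**Previous results.** In genus zero, Athreya, Eskin and Zorich [AEZ1] proved Kontsevich's formula $\operatorname{Vol}\mathcal Q=2\pi^2v(n)\prod v(d_i)$. The main theorem of Rafi and Zorich [RZ, Theorem 1.3] is that in every genus
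$$\operatorname{Vol}\mathcal Q=C_g^{\rm even/odd}\,n^g\,v(n)\prod v(d_i)\,\big(1+O(1/n)\big),$$
where the constant is positive and depends only on $g$ and the parity of $n$. They found $C_1=1/3$ and conjectured that the parity never matters.

Their proof, the only one I know, is an induction on $g$ and $\sum d_i$. It uses the Eskin–Kontsevich–Zorich formula, Fougeron's bound on Lyapunov exponents, the Masur–Zorich classification of configurations, Goujard's formula for Siegel–Veech constants, the connectedness of the strata, and [AEZ1].

**What is new.** We give a direct proof that uses none of these results and determines the constant.

**Theorem 1.** *As $n\to\infty$,*
$$\operatorname{Vol}\mathcal Q_g(n,d,-1^p)=\frac{2\pi^2}{g!}\Big(\frac{n}{6\pi^2}\Big)^{g}\,v(n)\prod_{i=1}^k v(d_i)\,\Big(1+O_{g,d}\big(\tfrac1n\big)\Big).$$

This contains Theorems 1.2 and 1.3 of [RZ] and proves their Conjecture 1.4. The inputs are the lattice-point description (1) of the volume, Wick's formula, and the Harish-Chandra–Itzykson–Zuber integral (6). We convert the count into integrals of powers of $\pi/\sin\pi z$ and apply Laplace's method at $z=\frac12$.

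The proof ends in Section 5. As a supplement, Section 6 recovers the two closed formulas of [RZ, Theorem 1.1].

**Credit for ideas.** Counting by cylinder diagrams is due to Zorich; see [AEZ2, G]. Counting on a sublattice is in the spirit of [EO]. The Gaussian weight is Kontsevich's [K]. Writing difference operators as nested contour integrals follows Borodin–Corwin [BC]; see also [Gh]. The residues at odd vertices are related to [DFIZ]. Degenerate diagrams play the role of the graphs with static edges in the completed volumes of odd strata [DGY, MP].

**Conventions.** The points of orders $n,d_1,\dots,d_k$ are called zeros $0,1,\dots,k$, even when $d_i=0$. Put
$$a_0=n+2,\qquad a_i=d_i+2\ \ (i\ge1),\qquad \alpha_i=\tfrac12a_i+1 .$$
We assume $\alpha_0\ge3g+k+1$, which implies $p\ge2$. Write $(\alpha)_r=\alpha(\alpha-1)\cdots(\alpha-r+1)$. Contour integrals are taken against $dz/2\pi\mathrm i$, which we omit.

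## 2. Counting square-tiled surfaces

Let $\nu=2g+k-1+p=\dim\mathcal Q$. After doubling lengths, the lattice points of $\mathcal Q$ are the surfaces $S$ tiled by unit squares with all singularities at corners. If $|S|$ is the number of squares, then [AEZ2, §2.3; G, §4]
$$\operatorname{Vol}\mathcal Q=2\nu\lim_{N\to\infty}N^{-\nu}\,\#\{S:|S|\le2N\}.\tag{1}$$
A labelled pole rules out automorphisms.

### Even surfaces

Counting the vertical edges of paths modulo 2 defines a class
$$\eta(S)\in H^1(S,\text{zeros};\mathbb Z/2)\cong(\mathbb Z/2)^{2g+k}.$$
Call $S$ *even* if $\eta(S)=0$. In a period chart, $\eta$ is a homomorphism on the lattice: it reduces the imaginary parts of periods modulo 2.

This homomorphism is onto. Every class is given by intersection with a closed curve avoiding the singularities. After adding a circle around a pole if necessary, the curve has trivial holonomy. Intersection with the difference of its two lifts to the orientation cover is an integral anti-invariant class, and $\mathrm i$ times this class is the required lattice vector.

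So even and non-even surfaces have densities $2^{-2g-k}$ and $1-2^{-2g-k}$ in each chart. The resulting lower bounds for the two global counts add up to (1), so both are sharp. Hence, as $\tau\downarrow0$,
$$\sum_{S\text{ even}}e^{-\tau|S|}\sim\frac{(\nu-1)!\,\operatorname{Vol}\mathcal Q}{2^{2g+k+\nu+1}}\;\tau^{-\nu}.\tag{2}$$

### Diagrams

A *ribbon graph on* $I\subset\{0,\dots,k\}$ has a vertex for each $i\in I$, with $a_i$ half-edges numbered in cyclic order. Each half-edge is joined to another one or ends at a univalent *leaf*. Its *faces* are its boundary cycles.

A *diagram* $\mathcal D$ is a possibly disconnected ribbon graph on $\{0,\dots,k\}$ in which some faces are matched in pairs, called *tubes*. The other faces are *pockets*. Attaching a cylinder to each tube and a disc to each pocket must give a connected surface of genus $g$. If there are $E$ edges, $l$ leaves, $r$ tubes and $t$ pockets, Euler's formula gives $l+2t=p$ and $E+t=\nu$.

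For edge lengths $x\in\mathbb R^E$, let $b_f$ be the perimeter of a face $f$, and let $b_c,b'_c$ be the two perimeters of a tube $c$. Put
$$Lx=(b'_c-b_c)_c,\qquad W(x)=\prod_{\text{tubes}}\frac{b_c}{e^{2b_c}-1}\prod_{\text{pockets}}\frac{b_f}{e^{b_f}-1},$$
$$V(\mathcal D)=\int_{x>0}W(x)\,\delta(Lx)\,dx,\qquad Z=\sum_{\mathcal D}2^{l}\,V(\mathcal D).$$

**Lemma 2.** *Each $L$ is onto $\mathbb R^r$, and*
$$\operatorname{Vol}\mathcal Q=\frac{2^{4g+2k+1}\,p!}{(\nu-1)!\,a_0\cdots a_k}\,Z .$$

*Proof.* Consider the map $\mathbb Z^E\to\mathbb Z^r\times(\mathbb Z/2)^t$ given by $L$ and the pocket perimeters. It sends an edge to a signed sum of the generators on its two sides. In the cokernel all generators agree up to sign, by connectedness. They are killed by 2, since there is a leaf or a pocket. Coordinate sums in the image are even, so the image has index 2. Thus $L$ is onto, and the kernel of the map has density $2^{1-t}$ with respect to $\delta(Lx)\,dx$.

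Now forget the labels of the poles and choose a horizontal ray at each zero. This multiplies (2) by $a_0\cdots a_k/p!$. The horizontal saddle connections form a ribbon graph on $\{0,\dots,k\}$, together with segments joining two poles. Each such segment closes off one cylinder, which is a pocket. The other cylinders are tubes, and $S$ is even exactly when all tubes have even height.

A tube of circumference $b$ has $b$ twists. A pocket has even circumference $b$ and $b/2$ twists. Summing over heights gives the Riemann sums
$$\sum_{\mathcal D}\sum_x\ \prod_{\text{tubes}}\frac{b_c}{e^{2\tau b_c}-1}\prod_{\text{pockets}}\frac{b_f/2}{e^{\tau b_f}-1}\ \sim\ \tau^{-\nu}\sum_{\mathcal D}2^{1-2t}V(\mathcal D)=2^{1-p}Z\,\tau^{-\nu},$$
where $x$ runs over the positive points of the kernel above. Compare with (2). ∎

### Smoothing

Let $\phi_\varepsilon$ be the centred Gaussian density of variance $\varepsilon^2$. Define $V_\varepsilon(\mathcal D)$ by replacing $\delta(Lx)$ with
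$$\prod_c\big(\phi_\varepsilon(b'_c-b_c)+\phi_\varepsilon(b'_c+b_c)\big)$$
and averaging over the two orderings of each tube.

Call $\mathcal D$ *degenerate* if some coordinate $x_e$ vanishes identically on $\ker L$. In that case $V(\mathcal D)=0$. Call $\mathcal D$ *cyclic* if its tubes, viewed as edges between the components of the ribbon graph, contain a cycle, possibly of length one.

**Lemma 3.** *(a) If $\mathcal D$ is not degenerate, then $V_\varepsilon(\mathcal D)\to V(\mathcal D)$ as $\varepsilon\to0$. (b) Degenerate diagrams are cyclic.*

*Proof.* (a) Write $x=x^0+\varepsilon\sigma(\xi)$, where $x^0\in\ker L$ and $\sigma$ is a right inverse of $L$. The integrand becomes
$$1_{x>0}\,W(x)\prod_c\phi_1(\xi_c)\big(1+e^{-2b_cb'_c/\varepsilon^2}\big)\ \le\ Ce^{-|x^0|/C+C|\xi|-|\xi|^2/2}.$$
Almost every $x^0$ has no zero coordinate, so dominated convergence gives the claim.

(b) Write $x_e$ as a linear combination of the forms $b'_c-b_c$. This gives $x_e=\sum_fy_fb_f$, where $y$ vanishes on pockets and takes opposite values on the two faces of a tube. Comparing coefficients, $y_f+y_{f'}=0$ across every edge other than $e$.

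Suppose the tubes with $y\ne0$ form a forest. It has at least two ends, so one end is a component not containing $e$. That component has exactly one face $f$ with $y_f\neq0$. Across any edge of $f$ the sum is $y_f$ or $2y_f$, a contradiction. ∎

## 3. Ribbon graphs as contour integrals

### Notation

Put
$$J(z)=\frac{\pi^2}{\sin^2\pi z},\qquad J_0(z)=\frac1{z^2},\qquad J_1=J-J_0,\qquad h_\lambda(z)=\frac1{\lambda-z}+\frac1{\lambda+z},$$
$$B(z,w)=\tfrac14J\big(\tfrac{z-w}2\big)+\tfrac14J\big(\tfrac{z+w}2\big).$$
Define $B_0,B_1$ in the same way from $J_0,J_1$. Give each vertex $i$ two variables $z_i,s_i$, and set
$$\mathsf S_if=\int_{z_i-s_i/2}^{z_i+s_i/2}f(z)\,dz=s_if(z_i)+\frac{s_i^3}{24}f''(z_i)+\cdots.$$
For a function of $(z,w)$, let $\mathsf S_{ij}$ denote $\mathsf S_i$ in $z$ and $\mathsf S_j$ in $w$. We use two sums:
$$\begin{aligned}
\text{black:}\quad&\sum_i\big(\mathsf S_iJ_0-s_iJ_0(z_i)\big)+\sum_{i<j}\mathsf S_{ij}B_0+\tfrac12\sum_i\mathsf S_{ii}(z+w)^{-2},\\
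\text{red:}\quad&\sum_i\mathsf S_iJ_1+\sum_{i<j}\mathsf S_{ij}B_1+\tfrac12\sum_i\mathsf S_{ii}B_1 .
\end{aligned}\tag{3}$$

Expand each summand in the variables $s$ and call the resulting terms *pieces*. In each line, the three sums give respectively *legs* at $i$, *links* between $i$ and $j$, and *loops* at $i$. Terms of $\mathsf S_ih_\lambda$ are called $h_\lambda$-legs. A piece of total degree $m$ in $s$ has *order* $\lfloor m/2\rfloor$. The pieces of order zero are the legs of degree one, which we call *plain*.

A *Feynman graph* $\Gamma$ on $I$ is a finite multiset of pieces with vertices in $I$. Its order is the sum of their orders. If its links connect $I$, its *genus* is $\operatorname{ord}\Gamma-|I|+1$.

To obtain the integrand $\omega_\Gamma$, multiply the pieces and divide by the factorials of their multiplicities, as when expanding an exponential. Then, for every $i\in I$, replace the total power of $s_i$ by
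$$s_i^{\,m}\ \longmapsto\ \frac{(\alpha_i)_m}{\alpha_i}\;z_i^{-2(\alpha_i-m)}\qquad(m\ge0).\tag{4}$$

**Lemma 4.** *Let $\Gamma$ be connected of genus $\gamma$ on $I\ni0$. Let $\rho$ be the total $s_0$-degree of its non-plain pieces. Then $\rho\le3\gamma+|I|-1$. Equality holds exactly when these pieces are $\gamma$ legs of type $s_0^3$ and one link of type $s_0s_i$ for each $i\neq0$.*

We call the graphs attaining equality *stars*.

*Proof.* A leg or loop of order $j\ge1$ has $s_0$-degree at most $3j$, with equality only for type $s_0^3$. A link of order $j$ has $s_0$-degree at most $3j-2$, with equality only for type $s_0s_i$. There are at least $|I|-1$ links, so $\rho\le3\operatorname{ord}\Gamma-2(|I|-1)$. ∎

Call vertex $i$ *odd* if $i\ge1$ and $a_i$ is odd. Number the zeros so that the odd vertices come last, and fix $\frac12=c_0>c_1>\dots>c_k>0$. For an odd vertex, let $\mathcal L_i$ be the counterclockwise circle $|z_i|=c_i$, taken with weight $\frac12$. Otherwise let $\mathcal L_i$ be the upward line $\operatorname{Re}z_i=c_i$. Write $\mathcal L=\prod\mathcal L_i$.

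**Proposition 5.** *Let $I\ne\emptyset$, $0\le\gamma\le g$ and $F\ge0$, with $F\ge1$ if $0\notin I$. For $\operatorname{Re}\lambda_f>\frac12$,*
$$\sum_G2^{l(G)}\int_{x>0}\prod_{f=1}^Fe^{-\lambda_fb_f}\,dx=\sum_\Gamma\int_{\mathcal L}\omega_\Gamma.\tag{5}$$
*Here $G$ runs over connected ribbon graphs on $I$ of genus $\gamma$ with faces numbered $1,\dots,F$. The graphs $\Gamma$ are connected of genus $\gamma$ on $I$, and consist of black pieces and one $h_{\lambda_f}$-leg for each $f$.*

*Proof.* We first take real $\lambda_f>\frac12$. In place of $\mathcal L_i$ we use clockwise closed contours $\mathcal O_i$ around the $\lambda_f$ in $\operatorname{Re}z>\frac12$, with $\mathcal O_i$ outside $\mathcal O_j$ for $i>j$.

**Step 1: even valences.** Let $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_N)$ have distinct entries, and let $u$ be real. Let $X$ be a random Hermitian matrix with density proportional to $e^{-\operatorname{tr}\Lambda X^2+2u\operatorname{tr}X}$. It is Gaussian with mean $u\Lambda^{-1}$ and $\operatorname{Cov}(X_{ab},X_{ba})=1/(\lambda_a+\lambda_b)$. The total mass of this weight, multiplied by $\Delta=\prod_{a<b}(\lambda_a-\lambda_b)$, is a constant times
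$$\Psi_\varphi=\prod_a\frac{\varphi(\lambda_a)}{\sqrt{\lambda_a}}\prod_{a<b}\frac{\lambda_a-\lambda_b}{\lambda_a+\lambda_b},\qquad \varphi(\lambda)=e^{u^2/\lambda}.$$

For Hermitian $Y$ with distinct eigenvalues $y_b$, the formula of [HC, IZ] says
$$\Delta\int_{U(N)}e^{-\operatorname{tr}\Lambda UYU^*}dU=c(Y)\det\big(e^{-\lambda_ay_b}\big),\tag{6}$$
with $c(Y)$ independent of $\Lambda$. The operator $\mathsf D_s=\sum_a e^{-s\,\partial/\partial\lambda_a}$, a sum of shifts, multiplies this determinant by $\operatorname{tr}e^{sY}$. Taking $Y=X^2$ gives, for small $s_i$,
$$\mathbb E\prod_{i\in I}\operatorname{tr}e^{s_iX^2}=\Psi_\varphi^{-1}\Big(\prod_{i\in I}\mathsf D_{s_i}\Big)\Psi_\varphi.$$

Put $z^\pm=z_i\pm s_i/2$. For any $\varphi$ holomorphic and nonzero on and inside $\mathcal O_i$, taking residues at $z^+=\lambda_a$ shows that
$$s_i\mathsf D_{s_i}\Psi_\varphi=\Psi_\varphi\int_{\mathcal O_i}\frac{z_i}{\sqrt{z^+z^-}}\cdot\frac{\varphi(z^-)}{\varphi(z^+)}\cdot\prod_a\frac{(\lambda_a-z^-)(\lambda_a+z^+)}{(\lambda_a-z^+)(\lambda_a+z^-)} .$$
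The three factors are the exponentials of $\frac12\mathsf S_{ii}(z+w)^{-2}$, of $\mathsf S_i(-\varphi'/\varphi)$, and of $\sum_a\mathsf S_ih_{\lambda_a}$.

The last factor can be absorbed into $\Psi$ by replacing $\varphi(\lambda)$ with $\varphi(\lambda)e^{\mathsf S_ih_\lambda}$. We can therefore iterate, starting with the outermost contour. Since $-\partial_\lambda h_\lambda(z)=B_0(\lambda,z)$, we get
$$\mathbb E\prod_{i}s_i\operatorname{tr}e^{s_iX^2}=\int_{\mathcal O}\exp\Big(\sum_i\frac{u^2s_i}{z_i^2}+\sum_{i,a}\mathsf S_ih_{\lambda_a}+\mathcal B\Big),$$
where $\mathcal B$ is the black sum in (3) with its legs multiplied by $u^2$.

If all $a_i$ are even, take the coefficient of $\prod s_i^{\alpha_i}$ and multiply by $\prod(\alpha_i-1)!$. This produces the rule (4), and
$$\mathbb E\prod_{i}\operatorname{tr}X^{a_i}=\sum_\Gamma u^{\,2\sum\alpha_i-2F(\Gamma)-4\operatorname{ord}\Gamma}\int_{\mathcal O}\omega_\Gamma.\tag{7}$$
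The sum is over all graphs made of black pieces and any number $F(\Gamma)$ of $h$-legs. Each power of $u$ involves finitely many graphs.

**Step 2: all valences.** We claim that (7) holds coefficientwise in $u$ for all positive integers $a_i$. Fix $q$, take the coefficient of $u^{\sum a_i-q}$, and multiply by $\prod\alpha_i$. As a function of $(a_i)$, each side is a finite sum of terms
$$(\text{polynomial in the }a_i)\cdot\prod_i\lambda_{f_i}^{-a_i}.$$
On the right, this follows by taking residues from the innermost contour outwards. On the left, write $X=u\Lambda^{-1}+Y$, where the law of $Y$ does not depend on $u$. With $R=(\zeta-\Lambda^{-1})^{-1}$, the part of $\operatorname{tr}X^a$ of degree $j$ in $Y$ is $u^{a-j}\oint\zeta^a\operatorname{tr}\big(R(YR)^j\big)$, and we again take residues.

The $\lambda_f$ are positive, so such a sum is determined by its values at even $a_i$. This proves the claim.

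**Step 3: Wick's formula.** The left side of (7) equals
$$\sum_G(2u)^{l(G)}\int_{x>0}\prod_{\text{faces }f}\Big(\sum_ae^{-\lambda_ab_f}\Big)dx,$$
summed over all ribbon graphs on $I$. Both sides of (7) factor over components, so their connected parts agree, by induction on $|I|$.

By continuity we may repeat each eigenvalue $\lambda_f$ any number $N_f$ of times. The coefficient of $N_1\cdots N_F$ then selects numbered faces. Euler's formula gives $l(G)=2\sum\alpha_i-2F-4(\gamma+|I|-1)$, so comparing powers of $u$ matches the genera. This proves (5) with $\mathcal O$ in place of $\mathcal L$. (For $F=0$ both sides vanish.)

**Step 4: contours at odd vertices.** We move the contours in decreasing order of $i$. At an odd vertex, $\omega_\Gamma$ is an odd rational function of $z_i$, with poles among $0,\pm z_j,\pm\lambda_f$. Hence
$$\int_{\mathcal O_i}=\int_{\mathcal L_i}+\tfrac12\operatorname{Res}_{z_i=\infty}.$$
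We show that the residues at infinity cancel in the sum over $\Gamma$.

First let $I=\{i\}$. Since $h_\lambda=-2\sum_{j\ge1}\lambda^{2j-1}z^{-2j}$ near infinity, the sum of these residues is a polynomial in $\lambda_1,\dots,\lambda_F$. It tends to $0$ as all $\lambda_f\to\infty$, because both sides of (5) do. So it is zero. Comparing coefficients, it remains zero when the $h_{\lambda_f}$ are replaced by any $F\ge1$ even functions that are holomorphic and vanish at infinity.

For general $I$, the links at $i$ enter as legs of such functions, namely of the coefficients of $\mathsf S_jB_0(z,\cdot)$. Vertex $i$ has at least one link or $h$-leg. So the sum of residues is a linear combination of one-vertex sums, and vanishes.

**Step 5: the other contours.** Every piece at $i$ is $O(z_i^{-2})$. If $i\ge1$ and $a_i$ is even, then (4) vanishes for $m>\alpha_i$, so $\omega_\Gamma=O(z_i^{-2})$. At vertex $0$, Lemma 4 gives $\rho\le\alpha_0-1$, so the product of (4) and the plain legs is $O(z_0^{-2})$. Each remaining $\mathcal O_i$ therefore opens up to $\mathcal L_i$.

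All these integrals converge absolutely. With $\theta_i=\operatorname{Im}z_i$, a link is
$$O\Big(\sum_\pm(1+|\theta_i\pm\theta_j|)^{-2}\Big).\tag{8}$$
The product of the other factors at each vertex is bounded. It is $O((1+|\theta_i|)^{-2})$ at vertex $0$ and at any vertex with an $h$-leg. Now integrate along a spanning tree rooted at such a vertex.

Finally, (5) extends analytically to $\operatorname{Re}\lambda_f>\frac12$. ∎

## 4. Gluing the cylinders

Fix an integer $T\ge p/2$. Let $\Phi$ be the sum of $\int_{\mathcal L}\omega_\Gamma$ over connected graphs of genus $g$ on $\{0,\dots,k\}$ made of black and red pieces, with at most $T$ red legs. Let $\Phi^{\rm cyc}$ be the part in which the red links and loops, viewed as edges between the black components, contain a cycle. No star contributes to $\Phi^{\rm cyc}$.

**Proposition 6.** *We have $\Phi=\lim_{\varepsilon\to0}\sum_{\mathcal D}2^lV_\varepsilon(\mathcal D)$, and $\Phi^{\rm cyc}$ is the same limit over cyclic diagrams. Consequently*
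$$0\le\Phi-Z\le\Phi^{\rm cyc}.$$

*Proof.* Fix $t\le T$ and $r$. Number $t+2r$ faces so that the first $t$ are pockets and the rest are paired consecutively. Each diagram has $t!\,r!\,2^r$ such numberings. Fix a partition of the vertices and faces into components, and a genus for each, such that the glued surface is connected of genus $g$. Multiply the identities (5) for the components.

The integrand of $V_\varepsilon$ is a function of the perimeters. After multiplication by $e^{\frac34\sum b_f}$, it extends from the positive orthant to a Schwartz function. By Fourier inversion it is a superposition of the exponentials $\prod e^{-\lambda_fb_f}$ with $\operatorname{Re}\lambda_f=\frac34$, with rapidly decreasing density. The bounds in Step 5 grow polynomially in the $\lambda_f$, so we may superpose our identities.

Since $h_\lambda(z)=\int_0^\infty2\cosh(bz)\,e^{-\lambda b}\,db$, a pocket replaces $h_\lambda(z)$ by
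$$\int_0^\infty\frac{2b\cosh(bz)}{e^b-1}\,db=\sum_{m\neq0}\frac1{(z+m)^2}=J_1(z).$$
A tube replaces $h_\lambda(z)h_{\lambda'}(w)$ by
$$\int_0^\infty\!\!\int_0^\infty\frac{4b\cosh(bz)\cosh(b'w)}{e^{2b}-1}\big(\phi_\varepsilon(b'-b)+\phi_\varepsilon(b'+b)\big)\,db'\,db=e^{\varepsilon^2w^2/2}B_1(z,w).$$

On $\mathcal L$, the factor $e^{\varepsilon^2w^2/2}$ and each of its derivatives are bounded uniformly for $\varepsilon\le1$. Red links satisfy (8), red legs are $O(z^{-2})$, and red loops are bounded. The estimate of Step 5 therefore lets us pass to $\varepsilon=0$ by dominated convergence. The faces then contribute
$$\frac1{t!}\Big(\sum_i\mathsf S_iJ_1\Big)^t\ \frac1{r!}\Big(\tfrac12\sum_{i,j}\mathsf S_{ij}B_1\Big)^r,$$
which are the terms of the exponential of the red sum.

Joining two legs raises the order by one, so the resulting graphs are exactly those of genus $g$. Their black components correspond to the ribbon components. Summing over the finitely many choices proves the two limit formulas.

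By Lemma 3(a), $\Phi-Z$ is the limit of the sum over degenerate diagrams. These are cyclic by Lemma 3(b), and every $V_\varepsilon$ is nonnegative. The inequalities follow. ∎

## 5. Proof of Theorem 1

Take $T=\lceil p/2\rceil$. The *skeleton* of a graph is obtained by deleting its plain legs at vertex $0$.

**Finitely many skeletons contribute, independently of $n$.** The total order is $g+k$, so only the plain legs at vertices $i\ge1$ need to be bounded. For even $a_i$ this follows from (4). If the odd vertices carry $j$ plain legs, shrink all their circles by a common factor $\kappa$. The integral over these circles is unchanged and is $O(\kappa^{2j-C})$, with $C=C(g,d)$. So it vanishes when $2j>C$.

**Summing the plain legs.** Fix a skeleton of $s_0$-degree $\rho$ and put $\beta=\alpha_0-\rho$. By (4), the graphs with this skeleton contribute
$$\frac{(\alpha_0)_\rho}{\alpha_0}\int_{\mathcal L_0}A(z)\sum_{j\le T'}\binom\beta jJ_0^{\beta-j}J_1^{\,j},\qquad T'=\beta+O(1).\tag{9}$$
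Here $A$ is the skeleton's coefficient of $s_0^\rho$, after applying (4) at the vertices $1,\dots,k$ and integrating over $z_1,\dots,z_k$. It does not depend on $n$. By (8), it is bounded and holomorphic in a thin strip around $\mathcal L_0$.

On $\mathcal L_0$ we have $J(\frac12+\mathrm i\theta)=\pi^2/\cosh^2\pi\theta$, and the beta integral gives
$$\int_{\mathcal L_0}J^\beta=\tfrac12\,v(2\beta-2).\tag{10}$$

On this line $J_0\notin(-\infty,0]$, so Taylor's formula for the principal branch of $\zeta^\beta$ applies on the segment from $J_0$ to $J$. Use it with the terms $j<\lfloor\beta\rfloor$, and bound separately the $O(1)$ terms by which the two ranges of $j$ differ. The sum in (9) then differs from $J^\beta$ by at most $(n|z|)^{O(1)}|J_1|^{\beta-O(1)}$. Moreover $J_1=O(z^{-2})$ and
$$|J_1|\le\sum_{m\ne0}(m+\tfrac12)^{-2}=\pi^2-4<\pi^2 .$$
So replacing the sum by $J^\beta$ causes an error exponentially smaller than (10).

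**Laplace's method.** After normalization, $J^\beta$ is an even probability density in $\theta$ with variance $O(1/n)$. Also $A(\frac12+\mathrm i\theta)+A(\frac12-\mathrm i\theta)-2A(\frac12)=O(\theta^2)$. By (10) and the recursion for $v$, the contribution (9) is therefore
$$\frac{\pi^2v(n)}n\Big(\frac n{2\pi^2}\Big)^{\rho}\Big(A(\tfrac12)+O\big(\tfrac1n\big)\Big).\tag{11}$$
By Lemma 4, stars have $\rho=3g+k$, and every other skeleton loses at least one power of $n$. This applies to all of $\Phi^{\rm cyc}$. By Proposition 6, it remains to evaluate the stars.

**The stars.** Add the two colours, using $J_0+J_1=J$ and $B_0+B_1=B$. The $g$ cubic legs contribute
$$\frac1{g!}\Big(\frac{J''(1/2)}{24}\Big)^g=\frac1{g!}\Big(\frac{\pi^4}{12}\Big)^g$$
to $A(\frac12)$.

At a vertex $i\ge1$, the link gives $B(\frac12,z)=\pi^2/\cos^2\pi z$. The rule (4) and the plain legs give
$$\sum_j\binom{\alpha_i-1}{j}z^{-2(\alpha_i-1-j)}J_1^{\,j}=\Big(\frac\pi{\sin\pi z}\Big)^{a_i}.$$
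At an odd vertex, we shrink the circle until this series converges. The resulting integrand is odd, so half its residue at $0$ equals its integral along $\operatorname{Re}z=c_i$. For either parity, integration by parts and (10) now give
$$\int_{\operatorname{Re}z=c_i}\frac{\pi^2}{\cos^2\pi z}\Big(\frac\pi{\sin\pi z}\Big)^{a_i}=\pi^2a_i\int_{\operatorname{Re}z=c_i}\Big(\frac\pi{\sin\pi z}\Big)^{a_i}=\frac{\pi^2}2\,a_i\,v(d_i).$$

Substituting these factors in (11) yields
$$Z=\frac{\pi^2\,n^{3g+k-1}\,v(n)}{g!\,(96\pi^2)^g\,4^k}\prod_{i=1}^ka_i\,v(d_i)\,\Big(1+O\big(\tfrac1n\big)\Big).$$
Since $p!/\big((\nu-1)!\,a_0\big)=n^{1-2g-k}(1+O(1/n))$, Lemma 2 gives Theorem 1. ∎

## 6. Supplement: the closed formulas in genus one

This section is not needed for Theorem 1. We show for $n\ge6$ that
$$\operatorname{Vol}\mathcal Q_1(n,-1^n)=\frac{(n+2)(n+1)(n-1)}{3n^2}\,v(n),\qquad \operatorname{Vol}\mathcal Q_1(n,1,-1^{n+1})=\frac{(n+1)^2}{3n}\,v(n)v(1).\tag{12}$$
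The nonempty strata with $n\le5$ are in the tables of [G], from which [RZ] also take their initial values. Let $d=\emptyset$ or $(1)$, and write $\Phi_{g,d}(n)$ for $\Phi$.

**Degenerate diagrams.** In genus zero no diagram is cyclic, so $Z=\Phi$. In genus one, take a degenerate diagram, with $e$ and $y$ as in Lemma 3(b). There is a pocket or a leaf edge other than $e$, so $y=0$ on some face. Since $|y|$ changes only across $e$, this edge is a closed curve bounding the subsurface $S'$ where $y\ne0$.

The tubes in $S'$ contain a cycle, so $S'$ is a one-holed torus. Its interior vertices have even valence, because the sign of $y$ alternates around them. If $q$ half-edges point into $S'$ at the base of $e$, then $\chi(S')=-1$ reads $q+\sum_{\rm interior}(a_i-2)=2$. Since $n>2$, there are no interior vertices and $q=2$.

Thus vertex $0$ carries two nested edges on four consecutive half-edges, and the two faces they enclose form a tube. Conversely, this pattern is degenerate, and it occurs at most once in genus one. Deleting it and restarting the numbering there is an $(n+2)$-to-one map onto the genus-zero diagrams for $n-4$.

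In the limit computed in Lemma 3(a), the condition $x_e>0$ contributes $\frac12$. The tube contributes $\int_0^\infty b\,db/(e^{2b}-1)=\pi^2/24$. Hence
$$Z=\Phi_{1,d}(n)-\frac{\pi^2(n+2)}{48}\,\Phi_{0,d}(n-4).\tag{13}$$

**Evaluating $\Phi$.** For large $T$, the sum in (9) may be replaced exactly by $J^\beta$. For even $n$ this is the binomial theorem. For odd $n$, both integrands are odd, with $0$ as their only pole in $|\operatorname{Re}z|\le\frac12$, so both integrals are half of the same residue. Write $s=s_0$ and define, linearly,
$$\langle s^\rho A\rangle=\frac{(\alpha_0)_\rho}{\alpha_0}\int_{\mathcal L_0}A\,J^{\alpha_0-\rho}.$$
The legs and loops of order one at vertex $0$ add up to $H=\frac{s^3}{24}J''+\frac{s^2}{24}(3J+\pi^2)$.

For a single trivalent vertex, the left side of (5) is $\lambda_1^{-3}$ for $(\gamma,F)=(0,1)$, is $3/(\lambda_1\lambda_2)$ for $(0,2)$, and is zero otherwise. Since $h_\lambda=2\lambda^{-1}+2\lambda^{-3}z^2+\cdots$, this vertex contributes $\frac12\mu_1+\frac38\mu_0^2$ when its legs come from an even function $\mu_0+\mu_1z^2+\cdots$. A red loop at this vertex would use two legs and leave none for a link.

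Apply this to $J_1+\mathsf S_0B(\cdot,z)$. With $P(z)=\frac14J(z/2)$, we have $\mu_0=\frac{\pi^2}3+2\mathsf S_0P$ and $\mu_1=\frac{\pi^4}{15}+\mathsf S_0P''$. As $P''=6P^2-\pi^2P$, the terms containing a link add up to $3\mathsf S_0(P^2)+\frac32(\mathsf S_0P)^2$.

By the symmetry $z\mapsto1-z$, we may replace $P^2$ by $\frac12J^2-\frac{\pi^2}4J$ in the integrals. Using (10), $J''=6J^2-4\pi^2J$ and $(J^2)''=20J^3-16\pi^2J^2$, we obtain
$$\Phi_{0,\emptyset}=\langle1\rangle=\frac{v(n+2)}{n+4},\qquad \Phi_{1,\emptyset}=\langle H\rangle=\frac{(n+2)(n+1)^2}{96n}\,v(n),$$
$$\Phi_{0,(1)}=\langle3sP^2\rangle=\frac{3\pi^4(n+2)}{8(n+5)}\,v(n),$$
$$\Phi_{1,(1)}=\Big\langle3sP^2H+\frac{s^3}8(P^2)''+\frac32s^2P^2\Big\rangle=\frac{\pi^2(n+2)(n^2+4n+7)}{256}\,v(n).$$
Substitute these in (13). Lemma 2 multiplies the results by $32/(n+2)$ and $128/\big(3(n+2)^2\big)$ respectively, which gives (12). ∎
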